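\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\law}{\overset{\rm law}{\longrightarrow}}
\newcommand{\sot}{\mathbin{\widetilde\otimes}}

\begin{document}

\begin{center}
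{\Large\bf A Lindeberg--Feller theorem and universality\\[2pt] on the Poisson chaos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: We give necessary and sufficient conditions for asymptotic normality in a fixed Poisson Wiener chaos, assuming only that the variances converge. The conditions come with two-sided estimates, which have optimal exponents in the Kolmogorov and Wasserstein distances and match up to constants in the Zolotarev distance of order two. It follows that the universality theorem of Peccati and Zheng holds with no restriction on the Poisson parameters, and in fact for all independent infinitely divisible inputs. We also treat vectors and finite sums of chaoses, and give a sharp tail condition for the universality of an i.i.d.\ sequence.}

\section{Introduction}

\subsection{Overview}

A sequence of random inputs is called \emph{universal} if a Central Limit Theorem (CLT) for homogeneous sums in these inputs forces a CLT for the same sums in essentially any other inputs. Nourdin, Peccati and Reinert \cite{NPR} showed that Gaussian inputs are universal. Peccati and Zheng \cite{PZ} showed the same for normalized Poisson inputs whose parameters are bounded away from zero. This lower bound provides hypercontractivity, so that a CLT entails the convergence of fourth moments, and the rest of their argument proceeds from there.

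The consequences of fourth moment convergence are now well understood. D\"obler and Peccati \cite{DP} and D\"obler, Vidotto and Zheng \cite{DVZ} proved that it implies a CLT in every Poisson chaos. By \cite[Section 1.6]{DVZ}, it also implies the universal conclusion, whatever the parameters. More recently, Zheng \cite{Zh} obtained the Kolmogorov bound assuming only a finite fourth moment, and Milesis and Zheng \cite{MZ} compared Poisson and Gaussian integrals under a fourth order condition. Much less is known about the consequences of the CLT itself. For chaoses of order at least two, the converse statements known to us \cite{PT08,PZ,DP,DP2,DVZ} assume that the fourth powers are uniformly integrable, or a condition which guarantees this. We remove that assumption.

\begin{quote}
{\sl A sequence of multiple Poisson integrals of fixed order, with variances tending to one, is asymptotically standard normal if and only if the ordinary contractions of the kernels vanish and the kernels satisfy a Lindeberg condition.} (See Theorem \ref{t:LF}.)
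\end{quote}

This is deduced from a non-asymptotic result, Theorem \ref{t:main}. For $F=I_q(f)$ with unit variance and a small fixed $t>0$, the difference $\E[\cos(tF)]-e^{-t^2/2}$ is positive and comparable to an explicit quantity $\Delta(f)$, which takes the place of the fourth cumulant. The same theorem identifies the exact order of the distance to the normal law for twice differentiable test functions.

Two-sided estimates of this kind are classical for sums of independent variables \cite{Hall}. On the Gaussian Wiener chaos they are due to Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP} and to Nourdin and Peccati \cite{NPopt}. Lower bounds for Poisson functionals, under additional assumptions, appear in \cite{AP}. As for universality beyond the Gaussian and Poisson cases, Nourdin, Peccati, Poly and Simone \cite{NPPS} established it for i.i.d.\ inputs with $\E[X_1^3]=0$ and $3\le\E[X_1^4]<\infty$. Our Theorems \ref{t:univ} and \ref{t:tail} require no third or fourth moment.

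\subsection{Framework and motivation}

Throughout, $N$ is a standard normal random variable, and we consider three kinds of inputs.
\begin{itemize}
\item[--] $\bN=\{N_i:i\ge1\}$ consists of independent copies of $N$.
\item[--] $\bP=\{P_i:i\ge1\}$ consists of independent variables $P_i=(\pi_i-\lambda_i)/\sqrt{\lambda_i}$, where $\pi_i$ is Poisson with parameter $\lambda_i>0$.
\item[--] $\bX=\{X_i:i\ge1\}$ is any sequence of independent centered variables with unit variance.
\end{itemize}

\begin{definition}
An \emph{array of order $q$} is a finitely supported symmetric function $a:\mathbb N^q\to\R$ that is zero whenever two arguments coincide. The associated \emph{homogeneous sum} and \emph{influences} are
\[
Q_q(a,\bX)=\sum_{i_1,\dots,i_q}a(i_1,\dots,i_q)X_{i_1}\cdots X_{i_q},\qquad
\Inf_a(i_1,\dots,i_r)=\sum_{i_{r+1},\dots,i_q}a(i_1,\dots,i_q)^2 .
\]
The variance of $Q_q(a,\bX)$ is $q!\|a\|^2$, where $\|a\|$ is the $\ell^2$ norm.
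\end{definition}

\begin{theorem}[See \cite{NPR}]\label{t:NPR}
Let $q\ge2$ and $q!\|a_n\|^2\to1$. If $Q_q(a_n,\bN)\law N$, then $Q_q(a_n,\bX)\law N$ for every $\bX$ that is i.i.d.\ or satisfies $\sup_i\E|X_i|^{2+\varepsilon}<\infty$ for some $\varepsilon>0$.
\end{theorem}

Accordingly, we call $\bX$ \emph{universal at order $q$} if the relations $q!\|a_n\|^2\to1$ and $Q_q(a_n,\bX)\law N$ always imply $Q_q(a_n,\bN)\law N$. Theorems 3.2 and 3.4 of \cite{PZ} state that, when $\inf_i\lambda_i>0$, the sequence $\bP$ is universal at every order $q\ge2$, and the CLT is equivalent to the convergence of fourth moments. The second assertion fails for general parameters.

\begin{example}\label{ex}
Let $q\ge2$, and let $R_\lambda$ be a product of $q$ independent normalized Poisson variables with parameter $\lambda$. Then $\E[R_\lambda^2]=1$, $\E[R_\lambda^4]=(3+1/\lambda)^q$, and $R_\lambda\to0$ in probability as $\lambda\to0$. Let $S_n$ be $n^{-1/2}$ times a sum of $n$ independent copies of $R_1$, independent of $R_\lambda$.

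(i) The homogeneous sums $S_n+n^{-1/2}R_{n^{-3}}$ converge in law to $N$ and their variances tend to $1$, but their fourth moments diverge.

(ii) The sums $S_n+R_{1/n}$ also converge in law to $N$, but have variance $2$. Their Gaussian counterparts converge to the non-Gaussian variable $N+N_1\cdots N_q$, with independent terms. So the condition on the variances cannot be dropped from the definition of universality.
\end{example}

\begin{problem}
Is $\bP$ universal for every choice of the $\lambda_i$? More generally, which conditions on the kernels are equivalent to a CLT in a fixed Poisson chaos?
\end{problem}

Section \ref{s:prelim} recalls the tools we need. Both questions are answered in Section \ref{s:main}, and the proofs are in Section \ref{s:proofs}.

\section{Some preliminaries}\label{s:prelim}

\subsection{Poisson measures and integrals}

Let $\eta$ be a Poisson measure on a Borel space $Z$, with $\sigma$-finite non-atomic control $\mu$. For $f$ in the space $L^2_s(\mu^q)$ of symmetric square-integrable kernels, $I_q(f)$ is the multiple Wiener--It\^o integral with respect to $\eta-\mu$, and $\E[I_q(f)^2]=q!\|f\|^2$. These integrals form the $q$th chaos $\cC_q$, and $J_q$ is the orthogonal projection onto it. We put $D_zH=H(\eta+\delta_z)-H(\eta)$ and write $D^r_x$, $x\in Z^r$, for the iterates. We usually omit $z$ and $\mu(dz)$, as in the notation $\cE(H,K)=\E\int DH\,DK$.

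The following facts can be found in \cite{Last}. If $H\in L^2(\p)$, then $J_qH$ has kernel $x\mapsto\E[D^q_xH]/q!$. Moreover,
\begin{equation}\label{e:D}
D_x^rI_q(f)=\tfrac{q!}{(q-r)!}I_{q-r}(f(x,\cdot)),\qquad D(HK)=H\,DK+K\,DH+DH\,DK .
\end{equation}
If $H,K\in L^2(\p)$ and $\cE(H,H),\cE(K,K)<\infty$, then
\begin{equation}\label{e:energy}
\cE(H,K)=\sum_{p\ge1}p\,\E[J_pH\,J_pK];\quad\text{in particular, }\ \cE(H,K)=p\,\E[HK]\ \text{ if }H\in\cC_p .
\end{equation}
For such $H$ and a random field $u$, duality and the $L^2$ estimate for the Skorohod integral give
\begin{equation}\label{e:skor}
\Big(\E\int u_z\,D_zH\Big)^2\le\E[H^2]\,\Big(\E\int u_z^2+\E\iint(D_yu_z)^2\Big).
\end{equation}

A \emph{step kernel} is a finite linear combination of indicators of products of sets of finite measure. Symmetric step kernels are dense in $L^2_s(\mu^q)$. A finite sum $H$ of integrals of step kernels will be called \emph{elementary}. It is a polynomial in finitely many Poisson counts, and $D_zH=0$ outside a set of finite measure. Hence no integrability issue arises for polynomially bounded functions of elementary variables.

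\subsection{Product formulae}

Let $f\in L_s^2(\mu^q)$, $g\in L^2_s(\mu^p)$ and $0\le l\le r\le p\wedge q$. The contraction $f\star_r^lg$ is obtained from $f\otimes g$ by identifying $r$ variables of $f$ with $r$ variables of $g$ and integrating out $l$ of them. We write $\otimes_r$ for $\star_r^r$, and a tilde denotes symmetrization. For step kernels one has (see \cite{Last,PTbook})
\begin{equation}\label{e:prod}
I_q(f)I_p(g)=\sum_{r=0}^{p\wedge q}\sum_{l=0}^r r!\binom qr\binom pr\binom rl I_{p+q-r-l}\big(\widetilde{f\star_r^lg}\big).
\end{equation}
Polarizing \cite[formula (11.6.30)]{PTbook}, we also have, for $g,b\in L^2_s(\mu^q)$,
\begin{equation}\label{e:top}
(2q)!\langle g\sot g,g\sot b\rangle=2q!^2\|g\|^2\langle g,b\rangle+q!^2\sum_{r=1}^{q-1}\binom qr^2\langle g\otimes_rg,g\otimes_rb\rangle .
\end{equation}

\begin{definition}
For $f\in L^2_s(\mu^q)$, $0\le r\le q$ and $x\in Z^r$, put $h_r[f](x)=\|f(x,\cdot)\|^2_{L^2(\mu^{q-r})}$, so that $h_0[f]=\|f\|^2$ and $h_q[f]=f^2$. Define
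\[
\chi(f)=\sum_{r=1}^{q-1}\|f\otimes_rf\|^2,\qquad
\Delta(f)=\chi(f)+\sum_{r=1}^q\int_{Z^r}h_r[f]\,\big(h_r[f]\wedge1\big)\,d\mu^r .
\]
For $M\ge1$, we say that $f$ is \emph{$M$-bounded} if $h_r[f]\le M$ a.e.\ for $r=0,\dots,q$. For an array $a$, we define $\chi(a)$ by using the counting measure on $\mathbb N$.
\end{definition}

The functional $\Delta$ is finite and continuous on $L^2_s(\mu^q)$, because $f\mapsto h_r[f]$ is continuous into $L^1(\mu^r)$ and $u\mapsto u(u\wedge1)$ is Lipschitz on $\R_+$. The Cauchy--Schwarz inequality in the $l$ integrated variables gives
\begin{equation}\label{e:star}
\|f\star_r^lg\|^2\le\int h_{r-l}[f]\,h_{r-l}[g]\,d\mu^{r-l}.
\end{equation}
Finally, recall from \cite{NuP} and \cite[Chapter 5]{NPbook} that the Gaussian multiple integral of $f$ has fourth cumulant at most $C_q\,\chi(f)$. In particular, Gaussian integrals with converging variances satisfy a CLT when $\chi(f_n)\to0$.

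\section{Main results}\label{s:main}

\subsection{One-dimensional case: Lindeberg conditions and universality}

We denote by $d_K$ and $d_W$ the Kolmogorov and $1$-Wasserstein distances, and set
\[
\zeta_2(F,N)=\sup\big\{|\E[\varphi(F)]-\E[\varphi(N)]|:\ \varphi\in C^2(\R),\ \|\varphi''\|_\infty\le1\big\}.
\]

\begin{theorem}[Two-sided estimates]\label{t:main}
For every $q\ge1$ there are constants $t_q,c,C>0$, depending only on $q$, such that every $F=I_q(f)$ with $\E[F^2]=1$ satisfies:
\begin{itemize}
\item[\bf (a)] $c\,t^4\Delta(f)\le\E[\cos(tF)]-e^{-t^2/2}\le C\,t^2\Delta(f)$ for all $0<t\le t_q$;
\item[\bf (b)] $c\,\Delta(f)\le d(F,N)\le C\sqrt{\Delta(f)}$ for $d=d_K$ and for $d=d_W$;
\item[\bf (c)] $c\,\big(\Delta(f)+|\E[\sin F]|\big)\le\zeta_2(F,N)\le C\,\big(\Delta(f)+|\E[\sin F]|\big)$.
\end{itemize}
\end{theorem}

\begin{remark}
Both exponents in {\bf (b)} are optimal for every $q$. Take $S_n$ and $R_\lambda$ as in Example \ref{ex}. The variable $S_n$ lives on $n^{-1/2}\mathbb Z$, so $d(S_n,N)\ge cn^{-1/2}$, while its kernel has $\Delta=O(1/n)$ by Lemma \ref{l:kappa}. On the other hand, $\sqrt{1-\varepsilon}\,S_n+\sqrt\varepsilon\,R_{1/n}$ converges in law to $\sqrt{1-\varepsilon}\,N$. For large $n$, its distance to $N$ is therefore $O(\varepsilon)$, while the term $r=q$ shows that $\Delta\ge\varepsilon/q!$.

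In {\bf (c)}, $\E[\sin F]$ plays the role of a third moment. For homogeneous sums based on $\bP$ with $\inf_i\lambda_i=\alpha>0$, the kernels are $(1\vee\alpha^{-q})$-bounded. Lemma \ref{l:kappa} and Proposition \ref{p:edge} then show that $\zeta_2(F,N)$ is comparable to $|\E[F^3]|+\E[F^4]-3$, with constants depending on $q$ and $\alpha$. This is the Poisson analogue of the main estimate of \cite{BBNP}.
\end{remark}

\begin{theorem}[Lindeberg--Feller theorem on the Poisson chaos]\label{t:LF}
Fix $q\ge1$, and let $F_n=I_q(f_n)$ satisfy $\E[F_n^2]\to1$. The following are equivalent as $n\to\infty$:
\begin{itemize}
\item[\bf (1)] $F_n\law N$;
\item[\bf (2)] $\E[\cos(tF_n)]\to e^{-t^2/2}$ for one $t\in(0,t_q]$;
\item[\bf (3)] $\|f_n\otimes_rf_n\|\to0$ for $r=1,\dots,q-1$, and
\[
\int_{Z^r}h_r[f_n]\,\1_{\{h_r[f_n]>\varepsilon\}}\,d\mu^r\to0\qquad\text{for all }\varepsilon>0\text{ and }r=1,\dots,q;
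\]
\item[\bf (4)] there exist $G_n\in\cC_q$ such that $\E[(F_n-G_n)^2]\to0$ and $\E[G_n^4]\to3$.
\end{itemize}
\end{theorem}

By {\bf (4)}, the fourth moment theorem of \cite{DP,DVZ} accounts for every such CLT, up to an error that vanishes in $L^2$. By {\bf (3)}, a CLT for Poisson integrals implies a CLT for the Gaussian integrals of the same kernels. In \cite[Proposition 1.5]{DVZ}, this transfer was obtained from the hypothesis $\E[F_n^4]\to3$. We now turn to homogeneous sums.

\begin{theorem}[Universality for arbitrary parameters]\label{t:univ}
Fix $q\ge2$.
\begin{itemize}
\item[\bf (a)] Suppose that each $X_i$ is infinitely divisible. There is a constant $C$, depending only on $q$, such that every array with $q!\|a\|^2=1$ satisfies
\[
\E[Q_q(a,\bN)^4]-3\le C\,d\big(Q_q(a,\bX),N\big),\qquad d\in\{d_K,d_W\}.
\]
In particular, $\bX$ is universal at order $q$. This applies to $\bP$ for every choice of the $\lambda_i$.
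\item[\bf (b)] Let the $\lambda_i>0$ be arbitrary, and let $q!\|a_n\|^2\to1$. Then $Q_q(a_n,\bP)\law N$ if and only if $\chi(a_n)\to0$ and, for all $\varepsilon>0$ and $r=1,\dots,q$,
\[
\sum_{i_1,\dots,i_r}\Inf_{a_n}(i_1,\dots,i_r)\,\1_{\{\Inf_{a_n}(i_1,\dots,i_r)>\varepsilon\lambda_{i_1}\cdots\lambda_{i_r}\}}\to0 .
\]
\end{itemize}
\end{theorem}

The laws of the inputs may depend on $n$ in both parts. For a fixed common law, infinite divisibility can be replaced by a weak condition on the tails.

\begin{theorem}[A tail criterion]\label{t:tail}
Fix $q\ge2$, and let $\bX$ be i.i.d. If $\E[\exp(c|X_1|^{2q})]=\infty$ for every $c>0$, then $\bX$ is universal at order $q$. The condition is sharp: there is an i.i.d.\ sequence which is not universal at order $q$, and for which this expectation is finite for small $c$ and infinite for large $c$.
\end{theorem}

In particular, every law that is not sub-Gaussian is universal at all orders $q\ge2$. We do not classify the universal laws among those with lighter tails.

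\subsection{Multi-dimensional case}

\begin{theorem}\label{t:multi}
Fix $q_1,\dots,q_d\ge1$. Let $F_{n,j}=I_{q_j}(f_{n,j})$, and suppose that the covariance matrices of the vectors $(F_{n,1},\dots,F_{n,d})$ converge to $\Sigma$. The following are equivalent:
\begin{itemize}
\item[\bf (1)] $(F_{n,1},\dots,F_{n,d})\law\mathcal N_d(0,\Sigma)$;
\item[\bf (2)] $F_{n,j}\law\mathcal N(0,\Sigma_{jj})$ for every $j$;
\item[\bf (3)] $\Delta(f_{n,j})\to0$ for every $j$.
\end{itemize}
If the orders $q_j$ are pairwise distinct, these are also equivalent to
\begin{itemize}
\item[\bf (4)] $F_{n,1}+\dots+F_{n,d}\law\mathcal N(0,\operatorname{tr}\Sigma)$.
\end{itemize}
\end{theorem}

The last equivalence characterizes the CLT in any fixed finite sum of Poisson chaoses. Condition {\bf (3)} and the Peccati--Tudor theorem \cite{PTu} show that {\bf (1)} passes to the Gaussian integrals of the same kernels. For homogeneous sums based on $\bP$, with orders $q_j\ge2$ and arbitrary $\lambda_i$, it then passes to every $\bX$ with $\sup_i\E|X_i|^3<\infty$, by \cite[Theorem 7.1]{NPR}.

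\section{Proofs}\label{s:proofs}

Unless otherwise stated, $c$ and $C$ are positive constants that depend only on the chaos orders and may change from line to line.

\subsection{Technical results}

\begin{lemma}\label{l:mult}
If $g$ is an $M$-bounded step kernel and $H\in\cC_0\oplus\dots\oplus\cC_p$ is elementary, then $\|I_q(g)H\|_2\le C\sqrt M\,\|H\|_2$. The same bound holds with $D_zI_q(g)$ in place of $I_q(g)$, for a.e.\ $z$.
\end{lemma}

\begin{proof}
By \eqref{e:star}, $\|g\star_r^lk\|^2\le M\|k\|^2$ for every kernel $k$ of $H$. Now apply \eqref{e:prod}. For the second claim, note that $g(z,\cdot)$ is $M$-bounded.
\end{proof}

The next lemma collects estimates that are essentially known. They come from the spectral method of Ledoux \cite{Led}, as developed in \cite{DP,DVZ}, and from the iteration in \cite{Zh}; see also \cite{MZ}.

\begin{lemma}\label{l:kappa}
Let $G=I_q(g)$ be elementary. Put $\sigma^2=\E[G^2]$, $\kappa=\E[G^4]-3\sigma^4$, and
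\[
V=\sum_{p=1}^{2q-1}J_p(G^2),\qquad U=\int(DG)^2-q\sigma^2 .
\]
Then
\[
c\,\kappa\le\chi(g)+\sum_{r=1}^q\int h_r[g]^2\,d\mu^r\le C\kappa,\qquad
\E[V^2]+\E[U^2]+\E\int(DG)^4\le C\kappa .
\]
\end{lemma}

\begin{proof}
Call $s$ the middle term of the first display. We have $G^2=\sigma^2+V+I_{2q}(g\sot g)$, so \eqref{e:top} yields
\[
\kappa=\E[V^2]+q!^2\sum_{r=1}^{q-1}\binom qr^2\|g\otimes_rg\|^2 .
\]
Apply \eqref{e:prod} to $G^2$ and to $(D_zG)^2$. The kernels of $V$ and $U$ are then linear combinations of the symmetrized $g\star_r^lg$ with $(r,l)\ne(0,0),(q,q)$. Each of these has squared norm at most $s$, by \eqref{e:star} if $l<r$ and by definition if $l=r$. Thus $\kappa+\E[U^2]\le Cs$.

Next, the identity $4(y-x)(y^3-x^3)=3(y^2-x^2)^2+(y-x)^4$ and \eqref{e:energy} give, for every elementary $H\in\cC_p$,
\begin{equation}\label{e:four}
3\,\cE(H^2,H^2)+\E\int(DH)^4=4p\,\E[H^4].
\end{equation}
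By \eqref{e:energy} and \eqref{e:top}, $\cE(G^2,G^2)\ge2q\|J_{2q}(G^2)\|_2^2\ge4q\sigma^4$. Hence $\E\int(DG)^4\le4q\kappa$. Applying \eqref{e:four} successively to the derivatives of $G$ gives $\E\int(D^rG)^4d\mu^r\le C\kappa$ for $1\le r\le q$. Since $h_r[g](x)\le\E[(D_x^rG)^2]$, we conclude that $s\le C\kappa$.
\end{proof}

We now introduce a truncation. Let $F=I_q(f)$ be elementary with $\E[F^2]\le1$, and let $M\ge1$. Define $g(x_1,\dots,x_q)$ to be $f(x_1,\dots,x_q)$ if $h_{|S|}[f]((x_i)_{i\in S})\le M$ for every nonempty $S\subset\{1,\dots,q\}$, and $0$ otherwise. Put $b=f-g$. We call
\[
F=G+B,\qquad G=I_q(g),\quad B=I_q(b),
\]
the \emph{decomposition at level $M$}. Both $g$ and $b$ are symmetric step kernels, $g$ is $M$-bounded, and $\E[GB]=0$. We use $\sigma,\kappa,U,V$ for the quantities attached to $G$ in Lemma \ref{l:kappa}, and we set
\[
\beta=\E[B^2],\qquad\tau(M)=\sum_{r=1}^q\int h_r[f]\,\1_{\{h_r[f]>M\}}\,d\mu^r .
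\]

\begin{lemma}\label{l:trunc}
{\rm (i)} We have $\beta\le C\tau(M)$ and $\Delta(f)\le C(\Delta(g)+\beta)\le C(\kappa+\beta)$. If $M=1$, then also $\kappa+\beta\le C\Delta(f)$.

{\rm (ii)} Let $H=I_q(k)$ be elementary and $1\le r\le q$. For all $\ell,L>0$,
\begin{align}
\int h_r[k]\,\1_{\{h_r[k]>4^{q+1}\ell^2\}}\,d\mu^r&\le4\,\E\big[H^2\1_{\{|H|>\ell\}}\big],\label{e:tail1}\\
\int h_r[k]\,(h_r[k]\wedge L)\,d\mu^r&\le C\,\E\big[H^2(H^2\wedge L)\big].\label{e:tail2}
\end{align}
\end{lemma}

\begin{proof}
(i) The bound on $\beta$ is a union bound over the sets $S$. The function $\theta(u)=u(u\wedge1)$ is increasing on $\R_+$, and $\theta(2u+2v)\le16\theta(u)+4v$. Moreover, $h_r[f]\le2h_r[g]+2h_r[b]$ and $\|f\otimes_rf-g\otimes_rg\|\le2\|b\|$. Hence $\Delta(f)\le C(\Delta(g)+\beta)$, and the same holds with $f$ and $g$ exchanged. By Lemma \ref{l:kappa}, $\Delta(g)\le C\kappa$, and $\kappa\le C\Delta(g)$ when $M=1$. It remains to note that $\tau(1)\le\Delta(f)$.

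(ii) Let $\bar H=(-\ell)\vee(H\wedge\ell)$, and let $\bar k$ be the kernel of $J_q\bar H$. The kernel of $J_{q-r}(D_x^r\bar H)$ is $\frac{q!}{(q-r)!}\bar k(x,\cdot)$, and $|D^r_x\bar H|\le2^r\ell$. Therefore $h_r[\bar k]\le4^q\ell^2$. On the set where $h_r[k]>4^{q+1}\ell^2$, the triangle inequality gives $h_r[k]\le4h_r[k-\bar k]$. So the left side of \eqref{e:tail1} is at most $4\|k-\bar k\|^2\le4\E[(H-\bar H)^2]$, which proves \eqref{e:tail1}. Integrating it over $\ell^2\in(0,L)$ gives \eqref{e:tail2}.
\end{proof}

For $\varphi\in C^k(\R)$, put $|\varphi|_{k,m}=\max_{0\le j\le k}\sup_x(1+|x|)^{-m}|\varphi^{(j)}(x)|$. We also write $\cA u=u''-xu'$ and $\varphi_0(x)=\varphi(x)-\E[\varphi(N)]-x\,\E[\varphi'(N)]$.

\begin{lemma}\label{l:res}
Let $0\le\alpha<2$, $k\ge1$ and $m\ge0$. There exist $m'$ and $C$, depending only on $\alpha,k,m$, with the following property. If $|\varphi|_{k,m}<\infty$, then the equation $\cA u+\alpha u=\varphi_0$ has a solution $u\in C^{k+2}$ with $|u|_{k+2,m'}\le C|\varphi|_{k,m}$.
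\end{lemma}

\begin{proof}
Let $T_s\varphi_0(x)=\E[\varphi_0(e^{-s}x+\sqrt{1-e^{-2s}}N)]$. Gaussian integration by parts gives
\[
|(T_s\varphi_0)''(x)|\le C\,e^{-2s}(1-e^{-2s})^{-1/2}(1+|x|)^m\,|\varphi|_{1,m}.
\]
Both $T_s\varphi_0$ and its derivative have Gaussian mean zero, so they obey the same bound with $m+2$ in place of $m$. Since $\alpha<2$, the function $u=-\int_0^\infty e^{\alpha s}T_s\varphi_0\,ds$ is of class $C^2$, with $|u|_{2,m+2}\le C|\varphi|_{1,m}$. It solves the equation because $\partial_sT_s=\cA T_s$. To conclude, differentiate $k$ times the relation $u''=xu'-\alpha u+\varphi_0$.
\end{proof}

The following expansion has an error that is linear in the fourth cumulant.

\begin{proposition}\label{p:edge}
Let $G=I_q(g)$, where $g$ is an $M$-bounded step kernel and $\E[G^2]=1$. Let $m\ge0$. There is a constant $C=C(q,M,m)$ such that:
\begin{itemize}
\item[\bf (a)] for $\varphi\in C^1$, $1\le p\le2q-1$ and elementary $H\in\cC_p$,
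\[
\big|\E[H\varphi(G)]-\E[\varphi'(N)]\,\E[HG]\big|\le C\sqrt\kappa\,\|H\|_2\,|\varphi|_{1,m};
\]
\item[\bf (b)] for $\varphi\in C^2$,
\[
\big|\E[\varphi(G)]-\E[\varphi(N)]-\tfrac16\E[G^3]\,\E[(N^3-3N)\varphi(N)]\big|\le C\kappa\,|\varphi|_{2,m}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
In this proof, constants may depend on $M$ and $m$, and we normalize the relevant norm of $\varphi$ to be $1$. Let $w=(1+|G|+|DG|)^{m'}$, for a fixed integer $m'$. Apply Lemma \ref{l:mult} repeatedly, starting from $(D_zG)^2$ and from $U$. Together with Lemma \ref{l:kappa}, this gives
\begin{equation}\label{e:weight}
\E\int w^2(DG)^4\le C\kappa,\qquad\E\big[(1+|G|)^{2m'}U^2\big]\le C\kappa .
\end{equation}

{\bf (a)} Take $u$ from Lemma \ref{l:res} with $\alpha=p/q<2$ and $k=1$. We must estimate $\E[H\varphi_0(G)]$. By \eqref{e:D} and \eqref{e:energy},
\[
p\,\E[Hu(G)]=\E\int DH\,Du(G),\qquad
q\,\E[GHu'(G)]=\E\int DG\,\big(H\,Du'(G)+u'(G+DG)\,DH\big).
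\]
Since $q\varphi_0=qu''-qxu'+pu$, it follows that
\begin{align*}
q\,\E[H\varphi_0(G)]={}&-\E[Hu''(G)U]+\E\int DH\,\big(Du(G)-u'(G+DG)\,DG\big)\\
&-\E\int H\,DG\,\big(Du'(G)-u''(G)\,DG\big).
\end{align*}
By Taylor's formula, both expressions in large parentheses are bounded by $Cw(DG)^2$. In view of \eqref{e:weight} and the Cauchy--Schwarz inequality, it suffices to check that $DH$ and $H\,DG$ have norm at most $C\|H\|_2$ in $L^2(\p\otimes\mu)$. For $DH$, this is \eqref{e:energy}. For $H\,DG=D(HG)-(G+DG)\,DH$, it follows from \eqref{e:energy} and Lemma \ref{l:mult}.

{\bf (b)} Take $u$ from Lemma \ref{l:res} with $\alpha=0$ and $k=2$, and put $K=u''(G)$. Then $\E[\varphi(G)]-\E[\varphi(N)]=\E[K]-\E[Gu'(G)]$. The trapezoidal rule and \eqref{e:weight} give
\[
q\,\E[Gu'(G)]=\E\int DG\,Du'(G)=\E\int(DG)^2\big(K+\tfrac12DK\big)+O(\kappa).
\]
By \eqref{e:D}, the last integrand equals $DG\,D(KG)-\frac12DK\,D(G^2)$. So, by \eqref{e:energy}, its integral is
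\[
q\,\E[KG^2]-\frac12\sum_{p=1}^{2q}p\,\E[KJ_p(G^2)]=q\,\E[K]+\sum_{p=1}^{2q-1}\Big(q-\frac p2\Big)\E[KJ_p(G^2)].
\]
Apply {\bf (a)} to the function $u''$ and to $H=J_p(G^2)$, whose norm is at most $C\sqrt\kappa$. The last sum becomes $\frac q2\E[u'''(N)]\,\E[G^3]+O(\kappa)$. Hence
\[
\E[\varphi(G)]-\E[\varphi(N)]=-\tfrac12\E[u'''(N)]\,\E[G^3]+O(\kappa).
\]
Finally, $\E[(N^3-3N)\varphi(N)]=\E[(N^3-3N)\cA u(N)]=-3\E[u'''(N)]$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
All quantities in the statement are continuous in $f\in L^2_s(\mu^q)$; for $d_K$, this uses the continuity of the law of $N$. We may thus assume that $f$ is a step kernel. Write $\Delta=\Delta(f)$, and note that $\Delta\le C$. If a decomposition at level $M$ has $\beta\le\frac12$, then $\sigma^2=1-\beta\ge\frac12$. In that case Proposition \ref{p:edge} applies to $G/\sigma$, whose kernel is $2M$-bounded and whose fourth cumulant is at most $4\kappa$.

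\medskip\noindent\emph{Step 1: an expansion.} We show that, whenever $\|\varphi''\|_\infty\le1$,
\begin{equation}\label{e:exp}
\big|\E[\varphi(F)]-\E[\varphi(N)]+\sqrt e\;\E[\sin F]\,\E[(N^3-3N)\varphi(N)]\big|\le C\Delta .
\end{equation}
Subtracting an affine function, assume that $\varphi(0)=\varphi'(0)=0$. Decompose $F$ at level $1$, so that $\kappa+\beta\le C\Delta$. If $\beta>\frac12$, then $\Delta\ge c$ and \eqref{e:exp} is trivial. Otherwise, Taylor's formula, Proposition \ref{p:edge}{\bf (a)} and $\E[BG]=0$ give
\[
|\E[\varphi(F)]-\E[\varphi(G)]|\le|\E[B\varphi'(G)]|+\beta/2\le C\sqrt{\kappa\beta}+\beta/2 .
\]
Put $\gamma=\E[(G/\sigma)^3]$, which is bounded by Lemma \ref{l:mult}. Proposition \ref{p:edge}{\bf (b)} and the inequality $|\varphi(\sigma N)-\varphi(N)|\le\beta N^2$ now yield
\[
\E[\varphi(F)]-\E[\varphi(N)]=\tfrac\gamma6\,\E[(N^3-3N)\varphi(N)]+O(\Delta).
\]
The choice $\varphi=\sin$ shows that $\gamma/6=-\sqrt e\,\E[\sin F]+O(\Delta)$, and \eqref{e:exp} follows. This proves the upper bound in {\bf (c)}. With the even function $\varphi(x)=t^{-2}\cos(tx)$, it also proves the upper bound in {\bf (a)}.

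\medskip\noindent\emph{Step 2: an inequality at each level.} Put
\[
\psi(x)=24t^{-4}\big(\cos(tx)-1+t^2x^2/2\big),\qquad
\Theta=\E[\psi(F)]-\E[\psi(N)]=24t^{-4}\big(\E[\cos(tF)]-e^{-t^2/2}\big).
\]
We claim that there are $c_1,C_1>0$, depending only on $q$, with the following property. For every $L>1$ there is $t(q,L)>0$ such that, if $0<t\le t(q,L)$, then
\begin{equation}\label{e:level}
\Theta\ge c_1\Delta-C_1M\tau(M)+c_1\int_M^L\tau(s)\,ds\qquad\text{for all }M\in[1,L].
\end{equation}
Assume $t^2\le1/L$. We have $\psi(x)\le x^4$ and $0\le\psi''(x)\le12x^2$. The characteristic function $\phi$ of the density $2(1-u)$ on $[0,1]$ satisfies $1-|\phi(y)|\ge c(y^2\wedge1)$. Hence, for all $x$ and $y$,
\begin{align}
\psi(x+y)-\psi(x)-y\psi'(x)&=24t^{-2}y^2\int_0^1(1-u)\big(1-\cos(tx+tuy)\big)\,du\notag\\
&\ge12t^{-2}y^2\big(1-|\phi(ty)|\big)\ge c\,y^2(y^2\wedge L).\label{e:breg}
\end{align}
Note also that
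\begin{equation}\label{e:int}
\int_M^L\tau(s)\,ds\le\sum_{r=1}^q\int h_r[f]\,(h_r[f]\wedge L)\,\1_{\{h_r[f]>M\}}\,d\mu^r .
\end{equation}

Decompose $F$ at level $M$. Suppose first that $\beta>\frac12$. By \eqref{e:breg} with $x=0$, \eqref{e:tail2} and \eqref{e:int}, we have $\Theta\ge c\int_M^L\tau-3$. Since $\tau(M)\ge c$ and $\Delta\le C$, \eqref{e:level} holds for suitable constants.

Suppose now that $\beta\le\frac12$, and write $\Theta=\Theta_1+\Theta_2+\Theta_3+\Theta_4$, where
\begin{align*}
\Theta_1&=\E[\psi(G)]-\E[\psi(\sigma N)],&\Theta_2&=\E[\psi(\sigma N)]-\E[\psi(N)],\\
\Theta_3&=\E[B\psi'(G)],&\Theta_4&=\E[\psi(G+B)-\psi(G)-B\psi'(G)].
\end{align*}
The function $\rho(x)=\psi(x)-x^4$ is even, and $|\rho|_{2,6}\le Ct^2$. Apply Proposition \ref{p:edge} to $G/\sigma$, using $\rho(\sigma\,\cdot)$ in part {\bf (b)} and $\rho'(\sigma\,\cdot)$ in part {\bf (a)}. This gives
\begin{equation}\label{e:rho}
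|\Theta_1-\kappa|\le C_Lt^2\kappa,\qquad|\Theta_3-4\E[BG^3]|\le C_Lt^2\sqrt{\kappa\beta},
\end{equation}
where $C_L$ depends only on $q$ and $L$. Next, $G^2=\sigma^2+V+I_{2q}(g\sot g)$ and $\E[BG]=0$, so
\[
\E[BG^3]=\E[B\cdot GV]+(2q)!\langle g\sot g,g\sot b\rangle .
\]
By Lemmas \ref{l:mult} and \ref{l:kappa}, the first term is at most $C\sqrt{M\kappa\beta}$ in absolute value. By \eqref{e:top} and $\langle g,b\rangle=0$, the second is at most $C\sqrt{\chi(g)}\,\|b\|\le C\sqrt{\kappa\beta}$. These two constants do not depend on $L$. Also $\Theta_2\ge-6\beta$, because the derivative of $v\mapsto\E[\psi(\sqrt vN)]$ is $\frac12\E[\psi''(\sqrt vN)]\le6$ for $v\le1$.

Choose $t(q,L)$ so small that $C_Lt^2\le\frac12$ in \eqref{e:rho}. Using Lemma \ref{l:trunc}(i) in the last inequality, we obtain
\[
\Theta_1+\Theta_2+\Theta_3\ge\frac\kappa2-6\beta-C\sqrt{M\kappa\beta}\ge\frac\kappa4-CM\beta\ge c\,\Delta-CM\tau(M).
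\]
Finally, if $h_r[f](x)>M$, then $b(x,\cdot)=f(x,\cdot)$, and hence $h_r[b](x)=h_r[f](x)$. Combining \eqref{e:breg}, \eqref{e:tail2} applied to $B$, and \eqref{e:int}, we get $\Theta_4\ge c\int_M^L\tau$. This proves \eqref{e:level}.

\medskip\noindent\emph{Step 3: choice of the level.} Let $I=\int_1^L\tau(s)\,ds$. Since $\tau(1)\le\Delta$, the case $M=1$ of \eqref{e:level} gives $c_1I\le\Theta+C_1\Delta$. Since $I=\int_1^Ls\tau(s)\,ds/s$, there is $M\in[1,L]$ with $M\tau(M)\le I/\log L$. At this level, \eqref{e:level} yields
\[
\Theta\ge c_1\Delta-\varepsilon(\Theta+C_1\Delta),\qquad\varepsilon=\frac{C_1}{c_1\log L}.
\]
Fix $L=L(q)$ such that $\varepsilon C_1\le c_1/2$, and let $t_q=t(q,L)$. Then $(1+\varepsilon)\Theta\ge c_1\Delta/2$, which is the lower bound in {\bf (a)}.

The lower bounds for $d_W$ and $\zeta_2$ follow by testing against $\cos(t_qx)$ and $\sin x$. For $d_K$, fix a smooth probability density $\varrho$ with compact support in $(0,t_q)$. Then $\varphi(x)=\int\cos(tx)\varrho(t)\,dt$ is a Schwartz function, and
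\begin{equation}\label{e:avg}
c\,\Delta\le\E[\varphi(F)]-\E[\varphi(N)]\le\|\varphi'\|_{L^1(\R)}\,d_K(F,N).
\end{equation}

\medskip\noindent\emph{Step 4: the upper bounds in {\bf (b)}.} Decompose $F$ at level $1$; as before, we may assume $\beta\le\frac12$. By \cite[Theorem 1.2]{DVZ}, $d_W(G,\sigma N)\le C\sqrt\kappa/\sigma$. Hence $d_W(F,N)\le\sqrt\beta+C\sqrt\kappa+\beta\le C\sqrt\Delta$.

For $d_K$, we use the monotonicity argument of \cite{SZ,LPY}. Fix $x$, and let $v$ be the bounded solution of $v'(y)-yv(y)=\1_{\{y\le x\}}-\p(N\le x)$, with $v'(x)$ defined by the equation. By \cite[Lemma 2.3]{CGS}, $|v'|\le1$, and $yv(y)$ is nondecreasing and bounded by $1$ in absolute value. So $k(y)=yv(y)+\1_{\{y>x\}}$ is nondecreasing, $|k|\le2$, and $|Dv(F)-v'(F)DF|\le DF\,Dk(F)$. Since $q\,\E[Fv(F)]=\cE(F,v(F))$, we get
\[
q\,|\p(F\le x)-\p(N\le x)|\le\E\Big|q-\int(DF)^2\Big|+\E\int|DF|\,DF\,Dk(F).
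\]
Replacing $DF$ by $DG$ on the right, while keeping $Dk(F)$, costs at most
\[
C\,\E\int|DB|\,(|DF|+|DG|)\le C\sqrt\beta .
\]
The first term is then at most $q\beta+\|U\|_2\le C\sqrt\Delta$. For the second, apply \eqref{e:skor} with $u_z=|H_z|H_z$, where $H_z=D_zG\in\cC_{q-1}$. We have $|D_yu_z|\le|D_y(H_z^2)|+2(D_yH_z)^2$. So \eqref{e:four}, applied to $H_z$, gives
\[
\E\int u_z^2+\E\iint(D_yu_z)^2\le C\,\E\int(DG)^4\le C\kappa .
\]
Thus $d_K(F,N)\le C\sqrt\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:LF}]
For $h\ge0$ and $0<\varepsilon\le1$,
\[
\varepsilon\,h\1_{\{h>\varepsilon\}}\le h(h\wedge1)\le\varepsilon h+h\1_{\{h>\varepsilon\}}.
\]
Since $\int h_r[f_n]\,d\mu^r=\|f_n\|^2$ is bounded, {\bf (3)} is equivalent to $\Delta(f_n)\to0$. Clearly {\bf (1)} implies {\bf (2)}. Theorem \ref{t:main}{\bf (a)}, applied to $F_n/\|F_n\|_2$, shows that {\bf (2)} implies {\bf (3)}. If {\bf (3)} holds, approximate $F_n$ in $L^2$ by elementary variables of unit variance in $\cC_q$, and decompose these at level $1$. Lemma \ref{l:trunc}(i) then gives {\bf (4)}. Finally, {\bf (4)} implies {\bf (1)} by the fourth moment theorem \cite[Corollary 1.3]{DVZ}.
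\end{proof}

\begin{proof}[Proof of Theorem \ref{t:univ}]
{\bf (a)} Suppose first that the $X_i$ have no Gaussian component, and let $\nu_i$ be their L\'evy measures. Take $Z=\mathbb N\times\R\times[0,1]$ and $\mu=\sum_j\delta_j\otimes\nu_j\otimes{\rm Leb}$. We can realize $X_i=I_1(g_i)$, where $g_i(j,x,u)=x\1_{\{j=i\}}$. The $g_i$ are orthonormal and have disjoint supports. Hence $Q_q(a,\bX)=I_q(f)$, where
\begin{equation}\label{e:kernel}
f=\sum_{i_1,\dots,i_q}a(i_1,\dots,i_q)\,g_{i_1}\otimes\dots\otimes g_{i_q},\qquad\chi(f)=\chi(a).
\end{equation}
By Theorem \ref{t:main}{\bf (a)},
\[
\E[\cos(tQ_q(a,\bX))]-e^{-t^2/2}\ge c\,t^4\chi(a),\qquad0<t\le t_q .
\]
This inequality extends to general infinitely divisible $X_i$. Indeed, only finitely many inputs are involved, and each Gaussian component is a limit in law of centered, rescaled Poisson variables with the same variance. As in \eqref{e:avg}, we deduce that $\chi(a)\le C\,d(Q_q(a,\bX),N)$ for both distances. Since $\E[Q_q(a,\bN)^4]-3\le C\chi(a)$, the bound follows. Universality then follows from the Gaussian fourth moment theorem \cite{NuP}, because convergence in law to $N$ implies convergence in $d_K$.

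{\bf (b)} Use \eqref{e:kernel} with $g_i=\1_{A_i}/\sqrt{\lambda_i}$, where the sets $A_i$ are disjoint and $\mu(A_i)=\lambda_i$. On $A_{i_1}\times\dots\times A_{i_r}$, the function $h_r[f]$ equals $\Inf_a(i_1,\dots,i_r)/(\lambda_{i_1}\cdots\lambda_{i_r})$. The stated condition is thus condition {\bf (3)} of Theorem \ref{t:LF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
We use the invariance principle of \cite{MOO}, see also \cite{NPR}, in the following form. If $\|a_n\|$ is bounded and $\max_i\Inf_{a_n}(i)\to0$, then sums of a fixed order based on $\bX$ and on $\bN$ have the same limits in law along any subsequence. The cited results cover bounded $X_1$. The general case follows by approximating $X_1$ in $L^2$ by a bounded, centered and normalized function of $X_1$, which changes the sums by a uniformly small amount in $L^2$. The device of separating the influential inputs from a Gaussian remainder is also used in \cite{HMP}.

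Let $Q_n=Q_q(a_n,\bX)\law N$, with $\E[Q_n^2]\to1$. It suffices to show that $\max_i\Inf_{a_n}(i)\to0$. Suppose not, and let $r\le q$ be the largest integer such that $\max\Inf_{a_n}(i_1,\dots,i_r)$ does not tend to $0$. Passing to a subsequence and relabelling, we may assume that $\Inf_{a_n}(1,\dots,r)$ has a positive limit. If $\E_i$ denotes integration over $X_i$, then
\[
\prod_{i=1}^r({\rm Id}-\E_i)\,Q_n=X_1\cdots X_r\,W_n,\qquad W_n=\tfrac{q!}{(q-r)!}\,Q_{q-r}\big(a_n(1,\dots,r,\cdot),\bX\big),
\]
and $W_n$ is independent of $X_1,\dots,X_r$. Along a further subsequence, $W_n$ converges in law to some $W$. By Jensen's inequality, $\E[\Phi(2^{-r}X_1\cdots X_rW_n)]\le\E[\Phi(Q_n)]$ for every even convex $\Phi$. Take $\Phi$ of linear growth, let $n\to\infty$, and then let $\Phi$ increase to $x^{2k}$. This gives
\begin{equation}\label{e:XW}
\|X_1\|_{2k}^r\,\|W\|_{2k}\le2^r\|N\|_{2k},\qquad k\ge1 .
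\end{equation}

If $r=q$, then $W$ is a nonzero constant, so $\|X_1\|_{2k}\le Ak^{1/(2q)}$ for some $A<\infty$. This contradicts the hypothesis.

If $r<q$, the influences of $W_n$ vanish by the maximality of $r$. So $W$ is also the limit of the corresponding Gaussian sums $w_n(\bN)$, and their moments converge by hypercontractivity. Let $\bN'$ be an independent copy of $\bN$. The map $\theta\mapsto w_n(\bN\cos\theta+\bN'\sin\theta)$ is a trigonometric polynomial of degree at most $q$, with constant norm in $L^{2k}$. Bernstein's inequality for its derivative at $0$, followed by Poincar\'e's inequality, gives
\[
q\,\|w_n(\bN)\|_{2k}\ge\|\langle\nabla w_n(\bN),\bN'\rangle\|_{2k}\ge\|N\|_{2k}\,\|w_n(\bN)\|_2 .
\]
Therefore $\|W\|_{2k}\ge\|N\|_{2k}\|W\|_2/q$, with $\|W\|_2>0$. By \eqref{e:XW}, $X_1$ is bounded, which is again a contradiction.

For sharpness, recall that $\log|N|$ is infinitely divisible, being an affine function of the logarithm of a Gamma variable (see also \cite{Pin}). Let $X_1$ be symmetric, with $\log|X_1|$ distributed as the $q$th convolution root of $\log|N|$. Then $X_1\cdots X_q$ is exactly standard normal, whereas $N_1\cdots N_q$ is not. Moreover, $\|X_1\|_k=\|N\|_k^{1/q}$. This equals $1$ for $k=2$ and is comparable to $k^{1/(2q)}$, which gives the stated integrability.
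\end{proof}

\begin{proof}[Proof of Theorem \ref{t:multi}]
Clearly {\bf (1)} implies {\bf (2)}. After rescaling, Theorem \ref{t:LF} shows that {\bf (2)} implies {\bf (3)}; components with $\Sigma_{jj}=0$ are trivial. Under {\bf (3)}, each $F_{n,j}$ differs by $o(1)$ in $L^2$ from an element of $\cC_{q_j}$ whose fourth moment tends to $3\Sigma_{jj}^2$. The multivariate fourth moment theorem \cite[Corollary 1.8]{DVZ} then gives {\bf (1)}.

Now let the orders be distinct, and let $q$ be the largest. Then {\bf (1)} implies {\bf (4)}, and it remains to deduce {\bf (3)} from {\bf (4)}. We may assume that all kernels are step kernels and that $S_n=\sum_jF_{n,j}$ has variance at most $1$. Fix $j$, and write $p=q_j$ and $H_n=F_{n,j}=I_p(f_n)$.

\medskip\noindent\emph{Step 1: upper bounds on moments.} The Ornstein--Uhlenbeck operators $\sum_ke^{-kt}J_k$ are Markov operators preserving $\p$ (see \cite{Last}). On $\cC_0\oplus\dots\oplus\cC_q$, the projection $J_p$ is a fixed linear combination of those with $t=0,\dots,q$, by the invertibility of a Vandermonde matrix. By {\bf (4)}, the $S_n^2$ are uniformly integrable. So Jensen's inequality provides $A=A(q)$ such that
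\begin{equation}\label{e:dom}
\limsup_n\E[\Phi(H_n)]\le\E[\Phi(AN)]
\end{equation}
for every even convex $\Phi$ of at most quadratic growth.

Let $G_n=I_p(g_n)$ come from the decomposition of $H_n$ at level $M$, and let $\bar H_n$ be $H_n$ clipped to $[-\sqrt M,\sqrt M]$. By \eqref{e:dom} with functions of the form $(|x|-\ell)_+^2$, together with Lemma \ref{l:trunc},
\[
\limsup_n\big(\|H_n-G_n\|_2+\|H_n-\bar H_n\|_2\big)\le Ce^{-cM}.
\]
Fix an integer $k\ge1$. By Lemma \ref{l:mult}, $\|G_n-\bar H_n\|_{8k}\le C_k\sqrt M$. By H\"older's inequality, $\limsup_n\|G_n-\bar H_n\|_{4k}$ therefore tends to $0$ as $M\to\infty$. Also $\limsup_n\|\bar H_n\|_{4k}\le A\|N\|_{4k}$, by \eqref{e:dom} applied to $x^{4k}$ extended by its tangents outside $[-\sqrt M,\sqrt M]$. Hence, for all $M$ large enough in terms of $k$,
\begin{equation}\label{e:up}
\limsup_n\|G_n\|_{4k}\le C\sqrt k .
\end{equation}

\medskip\noindent\emph{Step 2: lower bounds on moments.} We show that every elementary $G=I_p(g)$ with $\|g\|\le1$ satisfies
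\begin{equation}\label{e:low}
\|G\|_{4k}\ge c\,k^{3/4}\Big(\int h_r[g]^2d\mu^r\Big)^{1/4}\quad(1\le r\le p),\qquad\|G\|_{4k}\ge c\,k\sqrt{\chi(g)} .
\end{equation}
We use standard decoupling (see \cite{dlPG}). Write $\eta=\sum_{l=1}^p(\eta_l+\eta_l')$, with independent Poisson measures of control $\mu/(2p)$. Put $\xi_l=\eta_l-\eta'_l$ and $Y=\int g\,d\xi_1\cdots d\xi_p$. With hats denoting compensation, polarization gives
\[
p!\int g\,d\hat\eta_1\cdots d\hat\eta_p=\sum_{T\subset\{1,\dots,p\}}(-1)^{p-|T|}\,\E[G\mid\eta_l,\ l\in T].
\]
The same holds with some of the $\eta_l$ replaced by $\eta_l'$. Thus $\|Y\|_{4k}\le C\|G\|_{4k}$.

For $x\in Z^r$, let $Y_x=\int g(x,\cdot)\,d\xi_{r+1}\cdots d\xi_p$. Given $\xi_2,\dots,\xi_p$, the variable $Y=\int Y_z\,\xi_1(dz)$ is symmetric, and its cumulant of order $2i$ is $p^{-1}\int Y_z^{2i}\ge0$. In the moment--cumulant formula, keep only the partitions into pairs, or only those into blocks of size four. Jensen's inequality then gives
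\begin{equation}\label{e:cum}
\E[Y^{2k}]\ge(2k-1)!!\,\E[Y^2]^k,\qquad
\E[Y^{4k}]\ge\frac{(4k)!}{24^kk!}\Big(p^{-1}\E\int Y_z^4\Big)^k .
\end{equation}
These inequalities hold for decoupled integrals of any step kernel of order at most $p$. Iterating the second one with $k=1$, we get
\[
\E\int Y_z^4\ge c\int\E[Y_x^4]\,\mu^r(dx)\ge c\int h_r[g]^2d\mu^r .
\]
This and \eqref{e:cum} prove the first part of \eqref{e:low}.

For the second part, fix $1\le r<p$ and view $g$ as a finite rank operator from $L^2(\mu^r)$ to $L^2(\mu^{p-r})$. Let $s$ be its largest singular value, and $v\in L^2(\mu^r)$ a corresponding unit singular vector. Given $\xi_1,\dots,\xi_r$, the variable $Y$ is the decoupled integral of a kernel of norm at least $s|Y'|$, where $Y'=\int v\,d\xi_1\cdots d\xi_r$. Two applications of the first inequality in \eqref{e:cum} yield $\|Y\|_{2k}\ge c\sqrt k\,s\|Y'\|_{2k}\ge c\,ks$. Since $\|g\otimes_rg\|\le s\|g\|\le s$, this completes the proof of \eqref{e:low}.

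\medskip\noindent\emph{Step 3: conclusion.} Comparing \eqref{e:up} with \eqref{e:low} gives $\limsup_n\Delta(g_n)\le C/k$. By Lemma \ref{l:trunc}(i), $\limsup_n\Delta(f_n)\le C/k+Ce^{-cM}$. Letting $M\to\infty$ and then $k\to\infty$ proves {\bf (3)}.
\end{proof}

\end{document}
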